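\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\renewcommand{\SS}{\mathbb S}
\newcommand{\KK}{\widetilde{\mathbb K}}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathscr D}
\newcommand{\N}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of the complex of framed Morse functions on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact oriented surface. Consider the Morse functions on $M$ with given numbers of minima, saddles and maxima, more than $\chi(M)$ of which carry labels. Kudryavtseva associated with them a skew cylindric-polyhedral complex, with one handle for each isotopy class, and embedded it equivariantly in a flat affine manifold. We give a short proof of her theorem that needs no gluing of handles. The complex is cut out of the set of framed Morse functions modulo isotopy by linear inequalities on periods, and one application of Moser's method shows how the handles meet. We also correct two details of the original formulation.

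\medskip\noindent
{\bf Key words:} Morse function, framed Morse function, permutohedron, period coordinates, Moser's method.

\noindent{\bf MSC:} 58E05, 57M50, 58K65.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of E.\,A.~Kudryavtseva's paper \cite{K13}. It is Theorem 2.6 in the arXiv version, to which all our references point.

A space of functions with prescribed singularities is usually studied through a finite-dimensional model. For Morse functions on a surface, the model of \cite{K13} is a complex $\KK$ whose handles correspond to isotopy classes of functions. There the handles are built separately and then glued by induction, and an ambient manifold $\MM$ is glued in the same way. The hardest part is to prove that the attaching maps are compatible and injective.

We start instead from the \emph{set} $\MM$ of framed Morse functions modulo isotopy and define the handles as subsets of it. The attaching maps are then inclusions. Three observations make the proof short.
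\begin{itemize}
\item[1)] Two framed functions with the same periods and saddle values are isotopic if they share either the function or the framing (Lemma \ref{lem:moser}). This lemma replaces the cocycle relations of \cite[\S3, Step 3], the reconstruction of a graph from its perturbation in \cite[Step 10, Lemma 3.5]{K13}, both inductive gluings, and the isotopy criteria quoted there from earlier papers.
\item[2)] The same lemma turns a symmetry of the periods into a symmetry of a flat surface. The Lefschetz formula can then be applied once, to the whole surface, in place of the analysis of the Reeb graph in \cite[Lemmas 3.3, 3.4]{K13}.
\item[3)] The total length of a level set does not change when saddles move up or down. Bounding it truncates all the handles compatibly, with no counting of edges.
\end{itemize}

Connectedness of spaces of Morse functions on surfaces was established by Matveev, Zieschang and Kudryavtseva, see \cite{K99}. Homotopy types of single orbits were studied by Maksymenko, see the survey \cite{Ma21}. Framed Morse functions are due to Kudryavtseva and Permyakov \cite{KP}. The works closest to ours are the sequels to \cite{K13}. In \cite{K12a} the glued manifold is identified with the moduli space of framed functions, and in \cite{K12b} the glued complex is related to ``special'' framed functions. Both take the construction of \cite{K13} as input. The notes \cite{K16,K21} define the manifold as a quotient, but give no independent proof of its properties.

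From \cite{K13} we keep the shape of a handle, the partial sums used as twist coordinates, the idea of using the Lefschetz formula, and the separation of points by saddle values. Period and cylinder coordinates are standard for translation surfaces \cite{GW,V,KZ}. The path method is Moser's \cite{Mo}. Our fixed point count is the classical proof that the Torelli group is torsion free, see \cite{FM}.

We now fix the terminology.

\begin{Def}\label{def:F}
Let $M$ be a smooth compact connected oriented surface whose boundary circles are divided into two sets, $\partial M=\partial^+M\sqcup\partial^-M$. Morse functions are assumed to be regular and locally constant on $\partial M$, locally minimal along $\partial^-M$ and locally maximal along $\partial^+M$.

Let $F$ be the space, with the $C^\infty$-topology, of Morse functions with $p$ local minima, $q$ saddles and $r$ local maxima, of which $\hat p,\hat q,\hat r$ respectively are \emph{marked}, that is, numbered. The first $p^*,q^*,r^*$ marked points are required to form given sets $\N_0,\N_1,\N_2$. Put $\N=\N_0\cup\N_1\cup\N_2$. As in \cite{K13}, we assume $F\ne\varnothing$. The subspace $F^1\subset F$ consists of the functions equal to $-1$ at the local minima and on $\partial^-M$, and to $1$ at the local maxima and on $\partial^+M$.
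\end{Def}

\begin{Not}
Let $\D$ be the group of orientation-preserving diffeomorphisms of $M$ that preserve each of the sets $\partial^\pm M$, $\N_i$. Let $\D^0$ consist of those isotopic to the identity through homeomorphisms of $(M,\N)$. These groups act on $F^1$ by $f\mapsto fh=f\circ h$, the labels being pulled back. Equality of functions, or of their critical sets, always includes equality of labels and indices.
\end{Not}

\begin{Def}
Functions $f,g\in F^1$ are \emph{isotopic} if $g=\lambda fh$ with $h\in\D^0$ and $\lambda$ an increasing diffeomorphism of $[-1,1]$. The isotopy class of $f$ is denoted by $[f]$. We write $[f]\prec[g]$ if $[f]\subset\overline{[g]}\setminus[g]$.
\end{Def}

The theorem is stated in \S\ref{sec:statement}. In \S\ref{sec:handles} we construct a standard handle for each function. In \S\ref{sec:complex} we locate these handles in $\MM$ and finish the proof.

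\section{Statement of the main result}\label{sec:statement}

\subsection{Skew cylindric-polyhedral complexes}

The following notions come from \cite[Definitions 2.3, 2.4]{K13}. We include the conditions that are optional there, and omit the signs permitted there in immersions, which we do not need. Polytopes are compact and convex, and $S^1=\RR/\ZZ$.

\begin{Def}[standard handles]\label{def:handle}
(A) A \emph{thickened cylinder} is a product $\SS=\RR^c\times(S^1)^d\times P$, where $P$ is a polytope. Its points are written $(z,\ell)$, with $z=(x,\varphi)$. Consider maps of thickened cylinders of the form
$$(z,\ell)\mapsto(Az+\delta(\ell),\,a(\ell)),$$
with $\delta$ continuous and $a$ affine. Such a map is an \emph{admissible homeomorphism} if $a$ is bijective and $A$ consists of a permutation $\pi$ of the $x$-coordinates and a permutation $\rho$ of the $\varphi$-coordinates. An immersion of this form is \emph{admissible} if
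\begin{itemize}
\item each $x$-coordinate of $Az$ is $0$ or an $x$-coordinate of $z$, and each of the latter occurs in this way exactly once;
\item each $\varphi$-coordinate of $Az$ is $0$ or a coordinate of $z$ taken modulo $1$, and every $\varphi$-coordinate of $z$ occurs.
\end{itemize}

(B) Let $D_1,D_2$ be Euclidean polytopes. An \emph{isomorphism} (an \emph{admissible immersion}) $D_1\times\SS_1\to D_2\times\SS_2$ is the product of an isometry $b$ of $D_1$ onto $D_2$ and an admissible homeomorphism (immersion). An automorphism of $D\times\SS$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $b$ is the identity or fixes no vertex, and takes each face to itself or to a disjoint face;
\item[(ii)] $\pi=\id$, and $b=\id$ implies $\rho=\id$ and $a^2=\id$;
\item[(iii)] $a=\id$ implies that the automorphism is the identity.
\end{itemize}

(C) A \emph{standard skew cylindric handle} is the quotient $(D\times\SS)/\Gamma$ by a finite group acting freely by admissible automorphisms. Its \emph{index} is $\dim D$ and its \emph{base} is the image of $\partial D\times\SS$. Its \emph{skew faces} are the images of the sets $D'\times\SS$, for proper faces $D'$ of $D$; by (i) they are again standard handles. An \emph{isomorphism} (a \emph{monomorphism}) of standard handles is a homeomorphism (an embedding) that lifts to an isomorphism (an admissible immersion).
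\end{Def}

\begin{Def}[complexes]\label{def:complex}
A \emph{skew cylindric-polyhedral complex} is a space partitioned into at most countably many \emph{open handles}. The closure of each, called a \emph{handle}, is identified with a standard handle so that the open handle is the complement of the base. It is required that
\begin{itemize}
\item[(c)] each skew face of a handle is included in some handle by a monomorphism;
\item[(w)] a set is closed if and only if its intersection with every handle is closed.
\end{itemize}
The \emph{rank} of the complex is the largest index of a handle.
\end{Def}

Automorphisms of a complex are not defined explicitly in \cite{K13}. By an \emph{automorphism} we mean a homeomorphism that maps each handle onto a handle by an isomorphism \emph{up to reversals}: besides permuting coordinates, $A$ may replace some coordinates $\varphi_j$ by $x_i-\varphi_j$. Remark \ref{rem:corr} shows that reversals cannot be avoided.

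\subsection{The theorem}

\begin{Not}
For $f\in F^1$ let $\Sigma_f$ be the set of saddles and $s(f)=|f(\Sigma_f)|$. The components of level sets that contain saddles form a graph $G_f$ with $q$ vertices and $2q$ edges. Let $t(f)$ be the number of its components. We orient level curves so that the pair (gradient, tangent vector) is positive.

A component of $M\setminus G_f$ is a disc around an extremum, a collar of a boundary circle, or an \emph{inner cylinder}, which has both ends on $G_f$. Let $n(f)$ be the number of inner cylinders. Choose a level circle in each of them and call it the \emph{core}.

A circle in $\operatorname{int}M\setminus\N$ is \emph{essential} unless it cuts off a disc with at most one point of $\N$ or a boundary collar with none. The essential cores are divided into \emph{families} by isotopy in $M\setminus\N$. Finally, $m=p+r-p^*-r^*$ is the number of extrema outside $\N$; it is written $p'+p''+r'+r''$ in \cite{K13}.
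\end{Not}

\begin{Thm}[Kudryavtseva]\label{thm:main}
Suppose that
\begin{equation}\label{eq:main}
\hat p+\hat q+\hat r>\chi(M).
\end{equation}

{\rm(A)} There is a skew cylindric-polyhedral complex $\KK$ of rank $q-1$ whose handles $\DD_{[f]}$ correspond bijectively to the isotopy classes in $F^1$. Its dimension is $3q-2$ if $q\ge2$, and $0$ otherwise. The handle $\DD_{[f]}$ has index $q-s(f)$, and its base is covered by the handles $\DD_{[g]}$ with $[f]\prec[g]$.

{\rm(B)} The group $\D/\D^0$ acts on $\KK$ by automorphisms, with $h$ taking $\DD_{[f]}$ to $\DD_{[fh]}$. Thus the handles of one orbit are isomorphic, up to reversals, to one standard handle. The complex $\KK$ is an invariant subpolyhedron of a smooth $3q$-manifold $\MM$ with a flat affine connection, on which $\D/\D^0$ acts by diffeomorphisms preserving the connection.

{\rm(C)} The handle $\DD_{[f]}\approx(D_f\times\RR^c\times(S^1)^d\times P_f)/\Gamma_f$ is homotopy equivalent to $(S^1)^d/\Gamma_f$. Here $c$ is the number of families, and $d$ is the rank of the group of those products of Dehn twists about the cores that lie in $\D^0$. Moreover,
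$$c+d=n(f),\qquad d\le\min\{m,\,t(f)-1\}.$$
If $|\N|\le\chi(M)+1$, then $d=t(f)-1$. If $t(f)=q$, $q^*=0$ and $|\N|\ge\chi(M)+1$, then $d=m$.
\end{Thm}

Since $\chi(M)=p-q+r$, condition \eqref{eq:main} forces $q\ge1$. The formula $d=\nu_e-e$ of \cite{K13} is the equality $d=n(f)-c$: in that notation there are $e$ families with several cores and $n(f)-\nu_e$ families with one.

\begin{Rem}[two corrections]\label{rem:corr}
(a) In \cite{K13} the equality $d=m$ is asserted whenever $|\N|\le\chi(M)+1$ and $t(f)=q$. Under these assumptions $d=q-1$ and $m=q+\chi(M)-p^*-r^*$. So the assertion holds exactly when $p^*+r^*=\chi(M)+1$, and this case is contained in (C). It fails, for example, on $S^2$ with $p=2$, $q=r=1$, all points marked and $\N=\varnothing$, where $d=0$ and $m=3$.

(b) Let $f$ be the height function of an upright torus, with marked minimum and $\N=\varnothing$. Both here and in \cite{K13} its handle is $\RR\times S^1\times P$. The fundamental group of this handle is generated by $T_1T_2^{-1}$, where $T_1,T_2$ are the twists about the two cores. The half-turn about the vertical axis preserves $f$ and exchanges the cores, so it inverts the generator. An admissible homeomorphism of $\RR\times S^1\times P$ cannot do this. Hence the action constructed in \cite{K13} also requires reversals. They play no role in (A) or (C).
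\end{Rem}

\section{Construction of the standard handles}\label{sec:handles}

Assume \eqref{eq:main} from now on. For $f\in F^1$ let $M_f$ be $M$ with the extremum points of $f$ removed, and put $H_f=H^1(M_f,\Sigma_f;\RR)$. The pair $(M_f,\Sigma_f)$ has cohomology only in degree one, and $\chi(M_f)=-q$, so $\dim H_f=2q$. Every $h\in\D$ induces a linear isomorphism
$$h^*\colon\RR^{\Sigma_f}\times H_f\to\RR^{\Sigma_{fh}}\times H_{fh}.$$
Call a diffeomorphism \emph{negligible} if it is isotopic to the identity through homeomorphisms fixing all critical points of $f$. It then lies in $\D^0$ and induces the identity of $\RR^{\Sigma_f}\times H_f$.

\subsection{The polytope $D_f$}

\emph{Step 1} (the permutohedron). Let $\Sigma$ be a set of $q$ elements. The \emph{permutohedron} in $\RR^\Sigma$ is the polytope whose vertices are the bijections $\Sigma\to\{0,\frac1q,\dots,\frac{q-1}q\}$. For $v\in\RR^\Sigma$ consider the open convex set
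$$V(v)=\{w\in(-1,1)^\Sigma:\ w(y)<w(y')\text{ whenever }v(y)<v(y')\},$$
and let $D(v)\subset V(v)$ be the convex hull of the vertices lying in it. It is well known \cite{Po} that the $D(v)$ are the faces of the permutohedron, that $\dim D(v)=q-|v(\Sigma)|$, and that the faces of $D(v)$ are the $D(w)$ with $w\in V(v)$. The barycentre of $D(v)$ orders $\Sigma$ exactly as $v$ does, ties included.

\begin{Lem}\label{lem:order}
If $v_1,v_2$ have the same multiset of values and $V(v_1)\cap V(v_2)\ne\varnothing$, then $v_1=v_2$. Consequently every permutation $b$ of the coordinates satisfies condition {\rm(i)} of Definition {\rm\ref{def:handle}}.
\end{Lem}

\begin{proof}
List $\Sigma$ so that some element of the intersection is nondecreasing. Then $v_1$ and $v_2$ are both nondecreasing, hence equal. For (i), apply this to the barycentres of a face and of its image, and note that a vertex has distinct coordinates.
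\end{proof}

\emph{Step 2} (normalization). Put $V_f=V(f|_{\Sigma_f})$ and $D_f=D(f|_{\Sigma_f})$. Call $f$ \emph{normalized} if $f|_{\Sigma_f}$ is the barycentre of $D_f$. The \emph{type} of a normalized function is its multiset of saddle values. There are finitely many types. The next lemma is a standard fact, cf.\ \cite{Ma06}.

\begin{Lem}\label{lem:norm}
The normalized functions in an isotopy class form exactly one $\D^0$-orbit.
\end{Lem}

\begin{proof}
Any function can be normalized by composing it with a suitable $\lambda$. If $f$ and $\lambda f$ are both normalized, then $\lambda$ fixes $\pm1$ and the saddle values. Put $\lambda_t=(1-t)\id+t\lambda$ and consider the equation
$$df(\xi_t)=\big((\id-\lambda)/\lambda_t'\big)\circ f$$
for a vector field $\xi_t$. In a Morse chart at a critical point $y$, the right side is a smooth multiple of $f-f(y)=df(E/2)$, where $E$ is the Euler field. A partition of unity therefore gives a smooth solution vanishing at the critical points. It is tangent to $\partial M$, and its flow satisfies $\lambda_tfh_t=f$.
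\end{proof}

\subsection{The thickened cylinder $\SS_f$}

\emph{Step 3} (lengths and twists). For each core $\gamma$ choose an arc $e_\gamma$ that crosses its cylinder upwards from a saddle to a saddle. The surface $M_f$ deformation retracts onto the union of $G_f$ and the inner cylinders. This union is a cell complex with vertex set $\Sigma_f$. Its $1$-cells are the edges of $G_f$ and the arcs $e_\gamma$, and it has one $2$-cell for each cylinder.

So a class $u\in H_f$ amounts to arbitrary numbers $u(e_\gamma)$ together with a function $\ell(e)=u(e)$ on the edges of $G_f$ that is \emph{balanced}: its sums over the two ends of each inner cylinder agree. The common value is $u(\gamma)$.

All levels $f^{-1}(a)$ with $|a|<1$ are homologous in $M_f$. Let $L$ be the value of $u$ on them; it is a linear function of $\ell$. Define
\begin{gather*}
U_f=\{u\in H_f:\ \ell(e)>0\text{ for all edges }e\},\\
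P_f=\{\ell\text{ balanced}:\ \ell(e)\ge1\text{ for all edges }e,\ \ L\le2q\},\qquad
Q_f=\{u\in U_f:\ \ell\in P_f\}.
\end{gather*}
The inequality $L\le2q$ takes the place of the upper bounds on single edges in \cite{K13}, which depend on $s(f)$.

The \emph{twists} $\theta_\gamma=u(e_\gamma)/u(\gamma)$ and the lengths $\ell$ are coordinates on $U_f$, and $Q_f=\RR^{n(f)}\times P_f$. Let $\sigma$ be a relative cycle and $\langle\sigma,\gamma\rangle$ its intersection number with $\gamma$. Then $\sigma-\sum\langle\sigma,\gamma\rangle e_\gamma$ is homologous to a combination of edges, so
\begin{equation}\label{eq:period}
u(\sigma)=\sum_\gamma\langle\sigma,\gamma\rangle\,u(\gamma)\,\theta_\gamma+(\text{a linear function of }\ell).
\end{equation}

\begin{Lem}\label{lem:P}
The set $P_f$ is a polytope containing an integer point. If $s(f)=1$, then $Q_f$ is a point. If $s(f)>1$, then $\dim Q_f=2q$, and a permutation of the edges that preserves their levels and fixes $P_f$ pointwise is trivial.
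\end{Lem}

\begin{proof}
Each edge lies in a level, so $\ell(e)\le L$ on $U_f$ and $P_f$ is bounded. If $s(f)=1$, there are no inner cylinders and $G_f$ is a whole level. Then $L=\sum\ell(e)$, and $P_f$ is the point $\ell\equiv1$.

Let $s(f)>1$. Every edge is crossed by a path that avoids the saddles and along which $f$ increases from $-1$ to $1$. Counting crossings with such a path gives a nonnegative balanced function with $L=1$. There is an inner cylinder, so some such path crosses two edges. Hence $2q-1$ paths suffice to cross all the edges. Their sum is an integer point of $P_f$ with $L=2q-1$, and a slightly larger multiple satisfies all the inequalities strictly. So $P_f$ has interior points in the space of balanced functions. A permutation fixing $P_f$ pointwise therefore fixes the crossing function of a path through $e$. This function is $1$ on $e$ and $0$ on the other edges of that level, so $e$ is fixed.
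\end{proof}

\emph{Step 4} (cylinder coordinates). We use three standard facts about $M\setminus\N$, see \cite[Chapters 1, 3]{FM} and \cite[Lemma 2.1]{BLM}.
\begin{itemize}
\item Disjoint isotopic essential circles bound an annulus, and no essential circle is isotopic to its reverse.
\item Twists about inessential circles lie in $\D^0$, and twists about isotopic circles agree modulo $\D^0$.
\item Twists about $k$ disjoint, pairwise non-isotopic essential circles generate a subgroup $\ZZ^k$ of $\D/\D^0$.
\end{itemize}
The twist $T_\gamma$ about a core can be chosen to preserve $f$. It adds $1$ to $\theta_\gamma$ and changes no other coordinate. By the facts above, $\prod T_\gamma^{k_\gamma}\in\D^0$ if and only if $(k_\gamma)$ belongs to
$$\Lambda_f=\{k\in\ZZ^{n(f)}:\ \text{the sum of the $k_\gamma$ over each family is }0\}.$$
If there are $c$ families, this lattice has rank $d=n(f)-c$.

Orient every isotopy class of essential circles once and for all. A family consists of parallel circles in an annulus, and the orientation orders them from left to right. If $M\setminus\N$ is a closed torus, there is a marked point by \eqref{eq:main}; we fix one label and require the annulus to miss the critical point with that label. In every case the order of two members of a family does not depend on the other members.

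For an inessential core put $\varphi_\gamma=\theta_\gamma\bmod1$. For a family $\gamma_1<\dots<\gamma_k$ put
\begin{equation}\label{eq:coord}
x=\theta_{\gamma_1}+\dots+\theta_{\gamma_k},\qquad
\varphi_j=\theta_{\gamma_1}+\dots+\theta_{\gamma_j}\bmod1\quad(1\le j<k).
\end{equation}
These coordinates identify $\SS_f:=Q_f/\Lambda_f$ with $\RR^c\times(S^1)^d\times P_f$.

\begin{Lem}\label{lem:nat}
For $h\in\D$ the map $h^*\colon D_f\times\SS_f\to D_{fh}\times\SS_{fh}$ is an isomorphism up to reversals. For $h\in\D^0$ it is an isomorphism.
\end{Lem}

\begin{proof}
The map $h$ matches the saddles, edges, inner cylinders and families of the two functions. By \eqref{eq:period}, corresponding twists differ by functions of $\ell$. The order in a family is either preserved or reversed, and it is preserved if $h\in\D^0$. Reversing it replaces $\varphi_j$ by $x-\varphi_{k-j}$.
\end{proof}

\subsection{Framings}

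\emph{Step 5} (existence and uniqueness).

\begin{Def}[\cite{KP}]
A \emph{framing} of $f\in F^1$ is a closed $1$-form $\alpha$ on $M_f$ such that $df\wedge\alpha>0$ at regular points, and each critical point is the centre of a smooth, positively oriented complex coordinate $z$ in which
\begin{align*}
&df+i\alpha=d(z^2)&&\text{at a saddle},\\
&f=\pm(1-|z|^2),\quad\alpha=\mathrm{const}\cdot d\arg z&&\text{at an extremum}.
\end{align*}
The pair $(f,\alpha)$ is a \emph{framed Morse function}. The periods of $\alpha$ define a class $[\alpha]\in U_f$.
\end{Def}

Suppose a homeomorphism matches the critical points of two framed functions, is smooth elsewhere, and carries one pair to the other. In the coordinates above it is $z\mapsto\pm z$ at a saddle and a rotation at an extremum. So it is a diffeomorphism.

\begin{Lem}\label{lem:exist}
Every $u\in U_f$ is the class of a framing of $f$.
\end{Lem}

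\begin{proof}
Define $\alpha$ near the saddles by means of small Morse charts. Extend it along a thin strip around each edge $e$ as the differential of a function that increases along the levels, with $\int_e\alpha=u(e)$. Near an extremum use the normal form, with the period prescribed by $u$.

Each component of $M_f\setminus G_f$ is a cylinder fibred by level circles; let $l>0$ be the value of $u$ on them. Near each end other than a boundary circle we have $\alpha=d\sigma_\pm$, where $\sigma_\pm$ maps every level circle diffeomorphically onto $\RR/l\ZZ$, preserving orientation. Extend $\sigma_\pm$ over the cylinder with this property. On a collar, take $\sigma_+=\sigma_-$. The difference $\sigma_+-\sigma_-$ lifts to a real function $\Delta$. Put
$$\alpha=d\big(\sigma_-+\eta(f)\Delta\big),$$
where $\eta$ rises from $0$ near the lower end to $1$ near the upper end. On each level circle this form is a convex combination of $d\sigma_-$ and $d\sigma_+$, so it is positive. Adding a constant to $\Delta$ gives $\int_{e_\gamma}\alpha$ the required value.
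\end{proof}

\begin{Lem}\label{lem:moser}
Let $(f_0,\alpha_0)$ and $(f_1,\alpha_1)$ be framed functions with the same critical points, the same saddle values, and $[\alpha_0]=[\alpha_1]$. If $f_0=f_1$ or $\alpha_0=\alpha_1$, then $h^*(f_1,\alpha_1)=(f_0,\alpha_0)$ for some negligible $h$.
\end{Lem}

\begin{proof}
Write $\alpha_1-\alpha_0=dk$, where $k$ vanishes at the saddles. Let $(f_t,\alpha_t)$ be the linear interpolation. One of its two entries is constant, so
$$df_t\wedge\alpha_t=(1-t)\,df_0\wedge\alpha_0+t\,df_1\wedge\alpha_1>0$$
at regular points. There the equations
$$df_t(\xi_t)=f_0-f_1,\qquad\alpha_t(\xi_t)=-k$$
define a smooth vector field $\xi_t$, tangent to $\partial M$. In a coordinate $z$ centred at a critical point we have the following bounds, uniformly in $t$, with some $C>0$:
$$
\begin{array}{l|ccccc}
&f_0-f_1&df_t&k&\alpha_t&df_t\wedge\alpha_t\\ \hline
\text{saddle}&O(|z|^2)&O(|z|)&O(|z|^2)&O(|z|)&\ge C|z|^2\\
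\text{extremum}&O(|z|^2)&O(|z|)&O(1)&O(|z|^{-1})&\ge C
\end{array}
$$
Here $k$ is bounded at an extremum because, up to a constant, it is a multiple of $\arg(z_1/z_0)$ for two smooth, equally oriented coordinates $z_0,z_1$.

By Cramer's rule $\xi_t=O(|z|)$ in both cases. Thus, near a critical point, $|z|$ changes along a trajectory by at most a bounded factor in unit time. So the flow $h_t$ exists for $0\le t\le1$ and extends to an isotopy of homeomorphisms fixing the critical points. Moreover,
$$\tfrac{d}{dt}h_t^*f_t=h_t^*\big(f_1-f_0+df_t(\xi_t)\big)=0,\qquad
\tfrac{d}{dt}h_t^*\alpha_t=h_t^*d\big(k+\alpha_t(\xi_t)\big)=0.$$
Hence $h=h_1$ carries one framed function to the other. As noted above, it is then a diffeomorphism.
\end{proof}

\subsection{The handle and its faces}

\emph{Step 6} (the group). Consider the groups of linear maps
$$\widehat\Gamma_f=\{h^*:h\in\D,\ fh=f\},\qquad\widetilde\Gamma_f=\{h^*:h\in\D^0,\ fh=f\}.$$
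Suppose that $h\in\D$ preserves $f$ and each edge of $G_f$. Then it preserves each component of $M\setminus G_f$. An isotopy fixing the critical points makes it the identity on $G_f$, on the discs and on the collars. So $h$ is a product of powers of the $T_\gamma$ and a negligible map.

It follows that the translation groups $\ZZ^{n(f)}\subset\widehat\Gamma_f$ and $\Lambda_f\subset\widetilde\Gamma_f$ are normal and of finite index. In particular, $\widehat\Gamma_f$ and $\widetilde\Gamma_f$ act properly discontinuously on $V_f\times U_f$. Put $\Gamma_f=\widetilde\Gamma_f/\Lambda_f$.

\begin{Lem}\label{lem:free}
The group $\widetilde\Gamma_f$ acts freely on $U_f$, and
$$(D_f\times Q_f)/\widetilde\Gamma_f=(D_f\times\SS_f)/\Gamma_f$$
is a standard skew cylindric handle.
\end{Lem}

\begin{proof}
Let $h\in\D^0$ and $fh=f$.

\emph{Freeness.} Suppose $h^*u=u$, and take a framing $\alpha$ in the class $u$. By Lemma \ref{lem:moser} we can compose $h$ with a negligible map so that it preserves $(f,\alpha)$. Near a regular point, $f$ and a primitive of $\alpha$ are coordinates. So the regular fixed points of $h$ form an open and closed subset of the connected set of regular points.

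If $h\ne\id$, this subset is empty. Collapse each of the, say, $j$ boundary circles to a point. We get a map homotopic to the identity on a closed surface of Euler characteristic $\chi(M)+j$. Near each fixed point it is a nontrivial rotation, which has index $1$. By the Lefschetz formula there are exactly $\chi(M)+j$ fixed points. But the marked points and the $j$ new points are all fixed, contrary to \eqref{eq:main}. Hence $h=\id$.

\emph{Admissibility.} Now let $h\in\D^0$ be any map with $fh=f$. It induces an automorphism of $D_f\times\SS_f$ by Lemma \ref{lem:nat}, and (i) holds by Lemma \ref{lem:order}. It preserves every family, so $\pi=\id$.

If $b=\id$, then $h$ fixes each saddle and permutes the two edges leaving it, so $a^2=\id$. Suppose that $h$ also takes some inner cylinder to a different one. Both cylinders join the same two components of $G_f$, and their cores are homologous in $M$. A loop going up one cylinder and down the other meets these cores with intersection numbers $1$ and $-1$, which is impossible. So $\rho=\id$, and (ii) holds.

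Finally let $a=\id$. If $s(f)>1$, then $h$ preserves each edge by Lemma \ref{lem:P}, so $h^*\in\Lambda_f$. If $s(f)=1$, then $h^*$ fixes the point $Q_f$ and is trivial by freeness. This proves (iii).
\end{proof}

\emph{Step 7} (moving the saddles).

\begin{Lem}\label{lem:move}
Let $f\in F^1$ and $v\in V_f$. There is $g\in F^1$ with the same critical points as $f$ and with $g|_{\Sigma_f}=v$, such that $[f]\subset\overline{[g]}$ and
\begin{itemize}
\item[\rm(a)] every framing of $f$ is a framing of $gh$ for some negligible $h$; in particular, $U_f\subset U_g$;
\item[\rm(b)] $Q_f\subset Q_g$;
\item[\rm(c)] this inclusion induces an admissible immersion $\SS_f\to\SS_g$.
\end{itemize}
\end{Lem}

\begin{proof}
Take a smooth function $\psi$ equal to $v(y)$ near each saddle $y$ and supported in small discs around the saddles that miss the cores. Put $f_\eps=f+\eps\psi$. Since $d\psi$ vanishes near the critical points, any given framing of $f$ is a framing of $f_\eps$ for all small $\eps>0$.

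The function $f_\eps$ orders the saddles exactly as $v$ does. So $\lambda_\eps f_\eps$ has saddle values $v$ for some diffeomorphism $\lambda_\eps$ of $[-1,1]$ that is a translation near $\pm1$ and near each saddle value. Composition with $\lambda_\eps$ preserves framings.

Fix one framing of $f$, and $\eps_0$ such that it frames $f_\eps$ for all $0<\eps\le\eps_0$. Put $g=\lambda_{\eps_0}f_{\eps_0}$. By Lemma \ref{lem:moser},
\begin{equation}\label{eq:eps}
\lambda_\eps f_\eps=gh_\eps\quad\text{with $h_\eps$ negligible},\qquad0<\eps\le\eps_0.
\end{equation}
This proves (a). Since $f_\eps\to f$, it also gives $[f]\subset\overline{[g]}$.

(b) Let $\alpha$ be a framing of $f$ with class $u\in Q_f$. The levels of $f$ and $g$ close to $-1$ coincide, so $L$ is the same for both. Let $0<l<1$. A level curve of $f$ leaving a saddle runs for $\alpha$-length $l$ without reaching a saddle. Near the saddles $f_\eps$ has the same level curves as $f$. By continuous dependence of trajectories on parameters, the same statement therefore holds for $f_\eps$ when $\eps$ is small. By \eqref{eq:eps}, $u(e)>l$ for every edge $e$ of $G_g$. Letting $l\to1$ gives $u\in Q_g$.

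(c) The cores of $f$ are regular level circles of $g$, and every component of their complement contains a saddle. So they lie in distinct inner cylinders of $g$, and we may take them as cores of $g$. Call them old.

Apply \eqref{eq:period} to the edges and crossing arcs of $g$. The edge lengths of $g$ are linear functions of $\ell$. Up to a function of $\ell$, a twist of $g$ equals $\theta_\gamma$ for an old core $\gamma$, and $0$ for a new core. Inessential cores stay inessential, and distinct families of $f$ lie in distinct families of $g$, in the same order. Hence, by \eqref{eq:coord} and up to functions of $\ell$, each $x$-coordinate of $g$ is $0$ or an $x$-coordinate of $f$, and each of the latter occurs once. Likewise each $\varphi$-coordinate of $g$ is $0$ or a coordinate of $f$ modulo $1$, and every $\varphi$-coordinate of $f$ occurs. The map is an immersion because locally it is the inclusion $Q_f\subset Q_g$.
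\end{proof}

For $v\in V_f$, apply the lemma to the barycentre of $D(v)$. We call the resulting function $g$ a \emph{resolution of $f$ at $v$}. It is normalized, $D_g=D(v)$, and $v\in V_g\subset V_f$.

\section{Construction of the complex $\KK$}\label{sec:complex}

Let $\MM$ be the set of $\D^0$-orbits of framed functions $(f,\alpha)$ with $f\in F^1$. The group $\D/\D^0$ acts on it by pull-back. Define
$$\Phi_f\colon V_f\times U_f\to\MM$$
as follows. Given $(v,u)$, choose a framing $\alpha$ of $f$ in the class $u$ (Lemma \ref{lem:exist}). Then choose a function $f_v$ framed by $\alpha$, with the critical points of $f$ and saddle values $v$ (Lemma \ref{lem:move}(a)). Let $\Phi_f(v,u)$ be the orbit of $(f_v,\alpha)$. The two cases of Lemma \ref{lem:moser} show that the two choices do not matter. Clearly
\begin{equation}\label{eq:equiv}
\Phi_f(X)\cdot h=\Phi_{fh}(h^*X),\qquad X\in V_f\times U_f,\quad h\in\D.
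\end{equation}
The orbit $\Phi_f(v,u)$ depends only on $\alpha$, $v$ and the labelled critical points. So Lemma \ref{lem:move}(a) and \eqref{eq:equiv} give
\begin{equation}\label{eq:res}
\Phi_f=\Phi_g\quad\text{on }V_g\times U_f,\qquad\text{for every resolution $g$ of $f$}.
\end{equation}

\begin{Lem}\label{lem:key}
Let $f,f'$ be normalized functions of the same type. Then $\Phi_f(X)=\Phi_{f'}(X')$ if and only if $f'=fh$ and $X'=h^*X$ for some $h\in\D^0$.
\end{Lem}

\begin{proof}
Sufficiency is \eqref{eq:equiv}. Conversely, after moving $f$ and $X$ by an element of $\D^0$, we may assume that the framed functions chosen to define $\Phi_f(X)$ and $\Phi_{f'}(X')$ are equal. Then $f$ and $f'$ have the same critical points and a common framing, and $X=X'=(v,u)$ with $v\in V_f\cap V_{f'}$. By Lemma \ref{lem:order}, $f$ and $f'$ agree at every saddle. By Lemma \ref{lem:moser}, they differ by a negligible map.
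\end{proof}

\begin{Lem}\label{lem:finite}
The normalized functions form finitely many $\D$-orbits. Hence there are at most countably many isotopy classes.
\end{Lem}

\begin{proof}
By Lemmas \ref{lem:P} and \ref{lem:exist}, $f$ has a framing with integer periods and $L\le2q$. This framing has a primitive $M_f\to\RR/\ZZ$ vanishing at the saddles. The zero set of the primitive and the saddle levels cut $M$ into at most $2q(q+1)$ rectangles of width $1$, with a side collapsed at each extremum. The type, the gluing pattern and the labels determine the framed function up to $\D$, and there are finitely many possibilities for them. Finally, the mapping class group $\D/\D^0$ is countable.
\end{proof}

From now on $f$ and $f'$ are normalized. Call a subset of $\MM$ open if its preimage under every $\Phi_f$ is open. Let $W_f$ be the image of $\Phi_f$. By Lemma \ref{lem:norm} it depends only on $[f]$.

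\begin{Thm}\label{thm:M}
Each $W_f$ is open, and $\Phi_f$ induces a homeomorphism $(V_f\times U_f)/\widetilde\Gamma_f\to W_f$. The local inverses of the maps $\Phi_f$ make $\MM$ a smooth $3q$-manifold with a $\D$-invariant flat affine connection. The quotient $\MM/\D$ is Hausdorff.
\end{Thm}

\begin{proof}
Any framed function can be normalized, keeping its framing, by a diffeomorphism of $[-1,1]$ that is a translation near $\pm1$ and near the saddle values. So every point of $\MM$ lies in some $W_f$, where the type of $f$ is determined by the multiset of saddle values of the point.

Suppose $\Phi_f(v,u)=\Phi_{f'}(v',u')$. Let $g$ and $g'$ be resolutions of $f$ at $v$ and of $f'$ at $v'$. They have the same type, since $v$ and $v'$ have the same multiset of values. By \eqref{eq:res} and Lemma \ref{lem:key}, there is $h\in\D^0$ with $g'=gh$ and $(v',u')=h^*(v,u)$. Near $(v,u)$ we then have
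$$\Phi_f=\Phi_g=\Phi_{g'}\circ h^*=\Phi_{f'}\circ h^*.$$
Thus all the maps $\Phi_f$ are open, and locally they differ by linear isomorphisms. By Lemma \ref{lem:key}, the fibres of $\Phi_f$ are the orbits of $\widetilde\Gamma_f$, which acts freely and properly discontinuously. This gives the stated homeomorphism and an affine atlas. The group $\D$ acts affinely by \eqref{eq:equiv}, and the topology has a countable base by Lemma \ref{lem:finite}.

It remains to separate points in $\MM$ and in $\MM/\D$. The multiset of saddle values is a continuous map from either space to the Hausdorff space of unordered $q$-tuples of reals. Two points that it does not separate lie in the images of sets $W_f$ and $W_{f'}$ of the same type. By Lemma \ref{lem:key} and \eqref{eq:equiv}, these open images are disjoint or equal. Each is Hausdorff, being the quotient of $V_f\times U_f$ by the properly discontinuous group $\widetilde\Gamma_f$ or $\widehat\Gamma_f$ respectively.
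\end{proof}

\begin{Def}[the complex of framed Morse functions]
Put
$$\DD_{[f]}=\Phi_f(D_f\times Q_f)\subset W_f,\qquad\KK=\bigcup_{[f]}\DD_{[f]}\subset\MM.$$
\end{Def}

By Theorem \ref{thm:M} and Lemma \ref{lem:free}, $\Phi_f$ identifies $\DD_{[f]}$ with the standard handle $(D_f\times\SS_f)/\Gamma_f$, whose index is $q-s(f)$. By Lemmas \ref{lem:norm} and \ref{lem:nat}, another normalized representative gives the same subset and changes this identification by an isomorphism.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1} (faces). A proper face of $D_f$ equals $D_g$ for some resolution $g$. Here $s(g)>s(f)$, so $[f]\prec[g]$ by Lemma \ref{lem:move}. By \eqref{eq:res} and Lemma \ref{lem:move}(b), the corresponding skew face is
$$\Phi_f(D_g\times Q_f)=\Phi_g(D_g\times Q_f)\subset\DD_{[g]}.$$
This inclusion of subspaces of $\MM$ is an embedding, and by Lemma \ref{lem:move}(c) it is a monomorphism. This proves condition (c) and the assertion about bases.

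By induction on the index, the open handles cover $\KK$. They are disjoint. Indeed, the saddle values of a point of the open handle of $f$ lie in the relative interior of $D_f$, so they determine the type of $f$. Lemma \ref{lem:key} then determines $[f]$.

\smallskip
\emph{Step 2} (topology and the action). The space $(D_f\times Q_f)/\ZZ^{n(f)}$ is compact, so every handle has compact image in $\MM/\D$. The union of the handles of one type is $\D$-invariant, and by Lemma \ref{lem:finite} its image is compact too. Since $\MM/\D$ is Hausdorff, this union is closed in $\MM$. Its handles lie in the pairwise disjoint open sets $W_f$, so they are closed and form a locally finite family.

There are finitely many types, so the family of all handles is locally finite. This gives (w). It also shows that $\KK$ is a subpolyhedron, because each handle is polyhedral in the affine charts. Part (B) now follows from \eqref{eq:equiv}, Lemma \ref{lem:nat} and Theorem \ref{thm:M}.

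\smallskip
\emph{Step 3} (rank and dimension). By Smale's rearrangement theorem \cite[Theorem 4.8]{Mi}, a Morse function on a cobordism can be replaced by one with the same critical points and indices, whose value at each critical point is its index. Apply this to a function in $F$, first adjusted on the collars so that $\partial^\pm M$ are its extreme levels. After rescaling, and reparametrizing on the discs around the extrema, we get a function in $F^1$ with $s=1$. So the rank is $q-1$. If $q\ge2$, this function has a resolution with $s=2$.

By Lemma \ref{lem:P}, a handle has dimension $q-1$ if $s=1$, and $3q-s$ if $s\ge2$. This completes (A).

\smallskip
\emph{Step 4} (the torus). The finite group $\Gamma_f$ fixes the barycentres of $D_f$ and $P_f$. Over them it acts on $\RR^c$ by translations, hence trivially. So it preserves the torus $(S^1)^d$ given there by $x=0$. This torus is a deformation retract of $D_f\times\SS_f$, and the action is free. Therefore the inclusion $(S^1)^d/\Gamma_f\to\DD_{[f]}$ induces isomorphisms of all homotopy groups, and it is a homotopy equivalence by Whitehead's theorem. The descriptions of $c$ and $d$ were obtained in \S\ref{sec:handles}, Step 4.

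\smallskip
\emph{Step 5} (comparison of $d$ with $t$). Write $n=n(f)$ and $t=t(f)$. The components of $G_f$ and the inner cylinders are the $t$ vertices and $n$ edges of a connected graph. The $n-t+1$ cores outside a spanning tree do not together separate $M$, so they are essential and pairwise non-isotopic. Hence $c\ge n-t+1$, that is, $d\le t-1$.

If $|\N|\le\chi(M)+1$, then $M\setminus\N$ is a sphere with at most three holes or a torus with at most one. On such a surface all essential circles are nonseparating, and disjoint ones are isotopic. So either $c=0$, or $c=1$ and the graph has a cycle. In both cases $c\le n-t+1$, and $d=t-1$.

\smallskip
\emph{Step 6} (comparison of $d$ with $m$). If $|\N|\le\chi(M)$, then $m=q+\chi(M)-p^*-r^*\ge q>d$. So let $\chi(M\setminus\N)<0$.

The cores cut $M_f\setminus\N$ into pieces of negative Euler characteristic. Fill in the $m$ punctures outside $\N$ one at a time. If a piece acquires characteristic $0$, it is not the only piece; erase one core separating it from another piece. Then all pieces are negative again. The erased core bounded an annulus or a punctured disc, so it was inessential or isotopic to a core that was kept.

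At the end the remaining cores are essential and pairwise non-isotopic in $M\setminus\N$, and every family is still represented. So exactly $n-c=d$ cores were erased, and $d\le m$. If $t=q$ and $q^*=0$, every piece has characteristic $-1$ before each filling. Then every filling erases a core, and $d=m$. This completes (C).
\end{proof}

\end{document}
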